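# Tight Competitive Ratios for Deterministic $k$-Component Dynamization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $k$-Component Dynamization, weighted items arrive online and must be stored in at most $k$ immutable components. The cost is the total weight of the components built. The problem models the merge policies of log-structured databases. Mathieu, Rajaraman, Young and Yousefi proved that the optimal deterministic competitive ratio is $k$ when the number $m$ of insertions is unrestricted. They asked whether ratio $O(\min(k,\log^* m))$ is possible, and whether ratio $O(k/(k-h+1))$ is possible against an optimum with $h\le k$ components.

We settle both questions. The first answer is no: the optimal deterministic ratio, maximized over $k$, is $\Theta(\sqrt[3]{\log m})$. More precisely, it is $\Theta(\min\{k,\sqrt{(\log m)/k}\})$ whenever $\log m\ge 2k^2\log(8k)$, and it is $O(1)$ once $k$ exceeds a constant times $\log m$. The second answer is yes: one deterministic algorithm has ratio $O(k/(k-h+1))$ for all $h$ simultaneously, and this is optimal up to a constant factor.

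## 1 Introduction

### 1.1 Background

A static data structure can be made to support insertions by keeping several instances of it, called *components*, and occasionally rebuilding some of them as one. A query consults every component, so a bound $k$ on their number bounds the query overhead. Bentley and Saxe [1] designed rebuilding schedules for insertions of equal size. Log-structured databases [2, 4, 8] work the same way, but they insert batches of widely varying size, and the best schedule then depends on the input.

Mathieu, Staelin, Young and Yousefi [6] and Mathieu, Rajaraman, Young and Yousefi [5] studied this as an online problem. They gave $k$-competitive deterministic algorithms and a matching lower bound. That guarantee gets worse as the system is given more components. The lower bound, however, relies on two features. The adversary is allowed a number of insertions that is a tower of height about $k$, and the optimum has exactly as many components as the algorithm. The first two open problems in [5] ask what can be achieved without these features.

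To our knowledge, no deterministic guarantee better than $k$ was known for general weights in either setting. The recent work of Wang, Lu and Chen [10] concerns worst-case read/write tradeoffs rather than competitive ratios.

### 1.2 Problem definitions

An *input* is a sequence of items $1,\dots,m$ with weights $w_1,\dots,w_m\ge0$. Write $w(S)$ for the weight of a set $S$, and let $w[x,t]=w_x+\dots+w_t$, $W_t=w[1,t]$ and $W=W_m$. We assume $W>0$. Logarithms are base 2, and $\log^+y=\max(0,\log y)$.

A *$k$-component solution* gives, for each step $t$, a collection $\mathcal C_t$ of at most $k$ sets whose union is $\{1,\dots,t\}$. The sets in $\mathcal C_t\setminus\mathcal C_{t-1}$ are *built* at step $t$, where $\mathcal C_0=\emptyset$. The cost is the total weight of all sets built. The minimum cost is $\mathrm{OPT}_k$, and $\mathrm{OPT}_k\ge W$.

An *online* algorithm chooses $\mathcal C_t$ knowing only $k$ and $w_1,\dots,w_t$. Its *competitive ratio* is the supremum of its cost divided by $\mathrm{OPT}_k$ over inputs with at most $m$ items. Let $c(k,m)$ be the best ratio of a deterministic online algorithm.

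A solution is *newest-first* if each step merges the new item with zero or more of the most recently built components and changes nothing else. Its components are intervals of items. The *rank* of a component is its position counted from the oldest, and it does not change while the component exists. We use one earlier result.

**Fact** ([5, Section 4]). *Every input has an optimal $k$-component solution that is newest-first.*

In [5] an insertion is a possibly empty batch of items, and the Fact holds in that generality. Newest-first solutions never split a batch and ignore empty ones, so the two formulations are equivalent, with $m$ counting non-empty batches. It also follows that deleting items from an input cannot increase $\mathrm{OPT}_k$.

### 1.3 Statement of results

#### Dependence on the number of insertions

**Theorem 1** (Section 2). *If $\log m\ge 2k^2\log(8k)$, then $c(k,m)=\Omega\big(\min\{k,\sqrt{(\log m)/k}\}\big)$.*

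**Theorem 2** (Section 4). *There is a deterministic online algorithm, not given $m$, with competitive ratio*
$$O\Big(\min\Big\{k,\ \sqrt{(\log m)/k}+\log^6(2k)\Big\}\Big).$$
*Its ratio is $O(1)$ when $m\le 2^{\lfloor k/64\rfloor}$.*

The two bounds match throughout the range of Theorem 1. In particular, forcing ratio $\Omega(k)$ takes $2^{\Theta(k^3)}$ insertions.

**Corollary 3.** $\ \sup_k c(k,m)=\Theta(\sqrt[3]{\log m})$.

*Proof.* For the lower bound take $k=\lfloor\sqrt[3]{\log m}\rfloor$ with $m$ large. For the upper bound, either the ratio is $O(1)$ or $k=O(\log m)$. In the second case $\log^6(2k)=O(\sqrt[3]{\log m})$. Finally, $\min\{k,\sqrt{(\log m)/k}\}\le\sqrt[3]{\log m}$ for every $k$. ∎

#### Resource augmentation

**Theorem 4** (Sections 5 and 2).

1. *There is a deterministic online $k$-component algorithm whose cost is $O\big(\frac{k}{k-h+1}\big)\mathrm{OPT}_h$ for every input and every $1\le h\le k$.*
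2. *For every $1\le h\le k$, every deterministic online $k$-component algorithm pays $\Omega\big(\frac{k}{k-h+1}\big)\mathrm{OPT}_h$ on some input.*

Thus, for $0<\varepsilon\le1$, having $1+\varepsilon$ times as many components as the optimum gives ratio $O(1/\varepsilon)$ on inputs of any length. This is the counterpart of Sleator and Tarjan's theorem for paging [9].

#### Relation to earlier techniques

Our adversary uses the nested phases and timeouts of [6]; see also [5] and Meyerson's parking-permit bound [7]. The new ingredient is that weights grow in short repeated runs. The offline solution clears each run away cheaply, which removes the tower.

Our main algorithm modifies Greedy-Dual [5], a relative of Young's caching algorithm [11]. Components earn credit at rates that depend on their ranks, and each merge may be enlarged by a factor of two. The central argument, in Section 4, shows that the optimum can save much against this algorithm only through repeated bursts of growth in the weights, and that such bursts force the input to be long.

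## 2 Lower bounds (Theorems 1 and 4(2))

### 2.1 The adversary

Fix a deterministic algorithm and positive integers $K,K_1,\dots,K_k$. Set $K_0=1$, $v_0=1$, $N_0=K$, and for $1\le j\le k$,
$$v_j=\frac{v_{j-1}}{K\,2^{K_j}N_{j-1}},\qquad N_j=K\,2^{K_{j-1}+K_j}N_{j-1}.$$

The items are the nodes of a tree with levels $0,\dots,k$, inserted in preorder. The root has weight 1. A node at level $j-1$ has at most $N_{j-1}$ children, numbered from 0, and child $i$ has weight $2^{\,i\bmod K_j}v_j$. Siblings with the same value of $\lfloor i/K_j\rfloor$ form a *run*. Every such tree has three properties.

- **(a)** The proper descendants of a level-$j$ node have total weight at most $v_j/K$. This follows by downward induction from $N_{j-1}(2^{K_j-1}v_j+v_j/K)\le v_{j-1}/K$.
- **(b)** The subtrees of a node $y$ and of the earlier members of its run have total weight at most $4w_y$. This follows from (a), since weights double within a run.
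- **(c)** $N_jv_j=2^{K_{j-1}}v_{j-1}$, which is at least twice the weight of any node at level $j-1$.

The adversary maintains a path of *open* nodes. It starts by inserting and opening the root $x_0$. When the path is $x_0,\dots,x_{j-1}$, it inserts and opens the next child $x_j$ of $x_{j-1}$. After the algorithm responds, it applies two rules.

1. If some $x_l$ with $l<j$ lies in a component built at this step, take the least such $l$ and close $x_{l+1},\dots,x_j$.
2. While the deepest open node, at level $l$ say, has $N_l$ children, close it.

The input ends when the root is closed.

After Rule 1, no component contains two open nodes. Such a component would have been built at or after the insertion of the deeper node, and Rule 1 would then have closed that node. So at most $k$ nodes remain open, and a level-$k$ node is closed as soon as it is inserted. The input is therefore well defined and finite.

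Let each non-root node *contribute* the weight of its parent. Let $P_j$ be the total contribution of level $j$, and let $P=\sum_jP_j$. The root ends with $K$ children, so $P\ge K$ and $W\le2\le2P/K$.

**Lemma 2.1.** *The algorithm pays at least $P/4$.*

*Proof.* When Rule 1 applies, the algorithm pays at least $w_{x_l}$. The nodes closed contribute $w_{x_l}+\dots+w_{x_{j-1}}\le2w_{x_l}$, by (a). By (c), a non-root node closed by Rule 2 contributes at most half as much as its children do together. So the nodes closed by Rule 2 contribute at most $P/2$, and those closed by Rule 1 contribute at least $P/2$. ∎

We describe offline solutions using *slots* $0,1,2,\dots$. To *put an item in slot $s$* is to merge it with the contents of all slots numbered at least $s$, leaving the result in slot $s$. The new component contains only items inserted after the last item that was put in a lower slot.

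### 2.2 Proof of Theorem 1

Take $K=\min\{k,\lfloor\sqrt{(\log m)/(4k)}\rfloor\}\ge1$. Let $K_j=K$ for $1\le j\le K$, and $K_j=1$ for $j>K$. Then $\log N_j\le k\log k+2(K^2+k)$ for $j<k$. There are at most $(k+1)\prod_{j<k}N_j$ items, and the logarithm of this number is at most
$$2kK^2+k^2\log(8k)\le\log m.$$

Choose $s\in\{1,\dots,K\}$ with $P_s\le P/K$. Put the root in slot 0. Put a node at level $l\ge1$ in slot $l$ if $l<s$ and the node does not start a run. Otherwise put it in slot $l-1$. Only slots $0,\dots,k-1$ are used.

Let $y$ be a node at level $l<s$. While its subtree is being inserted, the slots numbered at least $l$ hold weight at most $4w_y$. For the root this is clear. Otherwise the first node of $y$'s run was put in slot $l-1$, so (b) applies. This bounds the first three of the following four costs.

- The root, and the nodes at levels less than $s$ that do not start runs, cost at most $4W$ in total.
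- A node at a level less than $s$ that starts a run costs at most four times its parent's weight. A parent with $n$ children has at most $1+n/K$ such children. The total is at most $4W+4P/K$.
- The nodes at level $s$ cost at most $4P_s\le4P/K$.
- A node at a level greater than $s$ goes in a higher slot than its parent. Its component contains only proper descendants of the parent. By (a), these nodes cost at most $P/K$.

Hence $\mathrm{OPT}_k\le8W+9P/K\le25P/K$. By Lemma 2.1 the ratio is at least $K/100$. ∎

### 2.3 Proof of Theorem 4(2)

Let $g=\lfloor k/(k-h+1)\rfloor$. If $g=1$, a single item proves the claim, so assume $g\ge2$. Take $K=k$ and, recursively, $K_j=N_{j-1}$. Each set of siblings is now a single run.

Split $\{1,\dots,k\}$ into residue classes modulo $g$, and choose a class $J$ with $\sum_{j\in J}P_j\le P/g$. Put each level-$l$ node in slot $l-|J\cap\{1,\dots,l\}|$. Since $|J|\ge k-h+1$, at most $h$ slots are used.

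A non-root node whose level is outside $J$ goes in a higher slot than its parent. These nodes cost at most $P/k$, by (a). A node whose level is in $J$ goes in the same slot as its parent $y$. As $J$ has no two consecutive levels, $y$ is the root or went in a higher slot than its own parent. So the node costs at most $4w_y$, by (b).

Thus $\mathrm{OPT}_h\le1+P/k+4P/g\le6P/g$, and the ratio is at least $g/24$. ∎

## 3 Two merge policies

### 3.1 A counting bound on the optimum

For an item $x$ of positive weight, let $d_x=1+\lfloor\log(W/w_x)\rfloor$. Items of weight zero are omitted from sums involving $d_x$. Define
$$\phi_k(d)=\frac{\min(d,k)}{\log\big(2k/\min(d,k)\big)}.$$

**Lemma 3.1.** $\sum_xw_x\,\phi_k(d_x)=O(\mathrm{OPT}_k)$.

*Proof.* We start with the binomial count that underlies [1]. Let $f(k,n)$ be the largest number of items that a newest-first $k$-component solution can build at most $n$ times each. Splitting a solution at the last step that leaves a single component gives
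$$f(k,n)\le f(k,n-1)+1+f(k-1,n),$$
with $f(0,n)=f(k,0)=0$. Hence $f(k,n)\le\binom{k+n}{n}-1\le(6k/n)^n$ for $1\le n\le k$. The last expression is increasing for real $n\in(0,k]$.

Fix $d$. Let $d'=\min(d,k)$, $y=\log(2k/d')\ge1$ and $n=\phi_k(d)/16=d'/(16y)$. Then
$$n\log(6k/n)=n\log(48y2^y)\le8yn\le d/2.$$
So a newest-first optimum builds at most $2^{d/2}$ items at most $\phi_k(d)/16$ times each. Those of them with $d_x=d$ contribute at most $2^{d/2}\cdot2^{1-d}W\cdot d$ to the sum in the lemma. Over all $d$ this is $O(W)$. The other items contribute at most $16\,\mathrm{OPT}_k$. ∎

For $1\le s\le k$ we will use
$$\min(d,k)\le\log(2k/s)\,\phi_k(d)\ \text{ if }d\ge s,\qquad\phi_s(d)\le\log(2k/s)\,\phi_k(d)\ \text{ for all }d.\tag{1}$$
The first inequality is immediate, and it gives the second when $d\ge s$. For $d<s$, use $\log(2k/d)=\log(k/s)+\log(2s/d)\le\log(2k/s)\log(2s/d)$.

Each of the next two policies may be run on a subsequence $X$ of the input. The quantities $W_t$, $W$ and $d_x$ always refer to the whole input.

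### 3.2 The Tiered policy

This policy is size-tiered compaction (see [4]) with tier capacities chosen to match Lemma 3.1. It uses $s\ge1$ components. Let $N=\lfloor s/64\rfloor$. At step $t$, a component is *tiny* if its weight is at most $2^{-N}W_t$. It is in *tier* $d\in\{1,\dots,N\}$ if its weight lies in $(2^{-d}W_t,\,2^{1-d}W_t]$.

> **algorithm Tiered$(s)$**, on item $t$:
> 1. Add $\{t\}$ as a component. If there are at most $s$ components, stop.
> 2. If at least two components are tiny, merge two of them.
> 3. Otherwise choose a tier $d$ with at least $4\sqrt{s/d}$ components, and merge them all.

In Line 3 at least $s$ components lie in tiers, and $\sum_{d\le N}4\sqrt{s/d}\le8\sqrt{sN}\le s$. So a suitable tier exists.

**Lemma 3.2.** *If $s\le k$ and $\sum_{t\in X}2^{-N}W_t\le W$, then Tiered$(s)$ pays $O(\log(2k/s))\,\mathrm{OPT}_k$ on $X$.*

*Proof.* Lines 1 and 2 cost at most $3W$. Suppose an item $x$ of positive weight takes part in a merge of tier $d$. Then $d\le\min(d_x,s)$, so the weight of its component grows by a factor of at least $2\sqrt{s/d}\ge\sqrt{2s/\min(d_x,s)}$. The total growth is at most $W/w_x<2^{d_x}$. The number of such merges is therefore at most
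$$\frac{2d_x}{\log(2s/\min(d_x,s))}\le2\phi_s(d_x)+2\max(0,d_x-N).$$

Multiply by $w_x$ and sum. Inequality (1) and Lemma 3.1 bound the first term. For the second,
$$\sum_{t\in X}w_t\max(0,d_t-N)\le\sum_{t\in X}w_t\Big(1+\log^+\frac{2^{-N}W_t}{w_t}+\log\frac W{W_t}\Big)\le2W+\int_0^W\log\frac Wy\,dy=O(W).$$
Here we used $\log^+z\le z$ and the hypothesis. ∎

### 3.3 The Ranked-Dual policy

This newest-first policy has rates $\lambda_1\ge\dots\ge\lambda_k>0$ with sum at most 3. It keeps a *clock*, initially zero. While the clock advances, the component of rank $j$ earns credit at rate $\lambda_j$. A newly built component has no credit.

> **algorithm Ranked-Dual$(\lambda_1,\dots,\lambda_k)$**, on item $t$:
> 1. If there are fewer than $k$ components, add $\{t\}$ and stop.
> 2. Advance the clock, possibly by zero, until some component's credit equals its weight. Let $S$ be the oldest such component.
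> 3. Let the *core* be the union of $S$, all newer components, and $\{t\}$.
> 4. Merge $t$ with the longest suffix of components for which the result weighs at most twice the core.

A component's credit never exceeds its weight. Let $T$ be the final value of the clock.

**Lemma 3.3.** *Ranked-Dual pays at most $6T+2W+2\sum_{x\in X}w_x\min(d_x,k)$.*

*Proof.* Each merge costs at most twice the weight of its core. The components $S$ weigh at most $3T$ in total, because each is destroyed holding credit equal to its weight. The new items account for at most $2W$ of the cost, including Line 1.

*Charge* an item whenever it lies in a component newer than $S$. It suffices to show that $x$ is charged at most $\min(d_x,k)$ times. Each charge lowers the rank of $x$'s component, and that rank never rises. So there are at most $k$ charges.

Suppose $x$ is charged with a core of weight $\omega$ and is later charged again. After the first of these merges, $x$'s component has a predecessor, and by Line 4 the two together weigh more than $2\omega$. The core at the next charge contains both sets. So core weights more than double between charges. They lie in $[w_x,W]$, so there are at most $d_x$ charges. ∎

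The next lemma adapts the charging argument for Greedy-Dual in [5].

**Lemma 3.4.** *For every $h\le k$, $\ (k-h+1)\lambda_kT\le\mathrm{OPT}_h$.*

*Proof.* Deleting items does not increase $\mathrm{OPT}_h$, so assume $X$ is the whole input. Fix a newest-first optimum $\mathcal C^*$ with $h$ components.

While the clock advances in step $t$, the algorithm has $k$ components partitioning $\{1,\dots,t-1\}$. At most $h-1$ of them contain the last item of a component of $\mathcal C_t^*$. Each other component $S$ lies inside some $S^*\in\mathcal C_t^*$ whose last item $q$ comes after all of $S$. Charge the credit that $S$ is earning to $S^*$. The total charge is at least $(k-h+1)\lambda_kT$.

Every component that charges $S^*$ was in the algorithm's cover after step $q-1$. These components are thus disjoint subsets of $S^*$. Each earns at most its own weight, so $S^*$ is charged at most $w(S^*)$. ∎

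## 4 Upper bound in terms of $m$ (Theorem 2)

Let $\ell=\log(2k)$. For an integer $b$ with $1\le b\le k$, let $\mathsf R_b$ be Ranked-Dual with rates
$$\lambda_j=\frac{\sqrt b}{(b+j)^{3/2}}+\frac1{j\ell}.$$
These rates decrease and sum to at most 3. They satisfy
$$j\lambda_j\ge\frac1\ell,\qquad\lambda_j\ge\frac1{k^2},\qquad\lambda_r\ge\frac{\sqrt b}{3r^{3/2}}\ \text{ for }r\ge b.\tag{2}$$

**Lemma 4.1.** *If $\log m\le kb^2$, the final clock value of $\mathsf R_b$ is $T=O(b+\ell^6)\,\mathrm{OPT}_k$.*

*Proof of Theorem 2, given Lemma 4.1.* Run Tiered$(k)$ while $t\le2^{\lfloor k/64\rfloor}$. The hypothesis of Lemma 3.2 holds for these items, so this costs $O(\mathrm{OPT}_k)$.

At each later step $t$, let $b'$ be the least number of the form $2^s\lceil\ell^6\rceil$, with integer $s\ge0$, such that $\log t\le kb'^2$. Let $b=\min(k,b')$. Use the cover of $\mathsf R_b$, simulated from the start of the input. Each change of policy costs at most $W$.

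By Lemmas 3.1 and 3.3, and (1) with $s=1$, $\mathsf R_b$ pays $O(T+\ell\,\mathrm{OPT}_k)$. On the prefix through its last use, this is $O(b)\,\mathrm{OPT}_k$. For $b<k$ this follows from Lemma 4.1. For $b=k$ it follows from Lemma 3.4, as $\lambda_k\ge1/(3k)$.

The values of $b$ grow geometrically until they reach $k$. So the total cost is $O(\mathrm{OPT}_k)$ times the last value, which is $O(\min\{k,\ell^6+\sqrt{(\log m)/k}\})$. ∎

The rest of this section proves Lemma 4.1. Here is the idea. At any moment there is a first rank $i$ at which the optimum overtakes the algorithm. To save a factor $D$ at an earlier rank, the optimum needs weights there to grow by a factor $2^{\Omega(D)}$, as they do in a run of Section 2. Such growth shortens the lifetimes of components at all later ranks. Saving this factor at about $i$ ranks requires $\log m$ to be roughly $kiD$. The rates are chosen so that the optimum gains most when $i\approx D\approx b$.

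### 4.1 A random moment

Let $\eta=\mathrm{OPT}_k/T$. We may assume $\eta\le1$, so $W\le T$. Our goal is $\eta\,(b+\ell^6)=\Omega(1)$.

Let $e_x$ be the clock value when item $x$ arrives, and let $e_{m+1}=T$. Choose $\tau$ uniformly from $(0,T)$. Almost surely $e_t<\tau<e_{t+1}$ for some $t$. The *age* of an item $x\le t$ is $\tau-e_x$. All quantities below are functions of $\tau$.

**The algorithm's components.** There are $k$ of them, with last items $p_1<\dots<p_k=t-1$. Let $p_0=0$. The component of rank $j$ has existed for clock time $\alpha_j=\tau-e_{p_j+1}$. Let
$$\sigma_j=\sum_{l=j}^k\lambda_l\alpha_l,\qquad\sigma_{k+1}=0,$$
be the credit on ranks $j$ and up. The clock is still advancing, so every credit is strictly less than its component's weight. Hence
$$0<\sigma_{j+1}<w[p_j+1,t]\qquad(0\le j<k).\tag{3}$$

**The optimum's components.** Fix a newest-first optimum. Suppose one of its components is built at step $q$ and destroyed at step $q'$, with $q'=m+1$ if it is never destroyed. Its *life* is the clock interval $(e_q,e_{q'})$, and its *followers* are the items $q+1,\dots,q'-1$. Distinct components of the same rank have disjoint lives and disjoint sets of followers.

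The components alive at $\tau$ form the optimum's cover after step $t$. Call them $S_1,\dots,S_n$, with last items $q_1<\dots<q_n=t$. For $S_j$ define:

- $V_j$, its weight;
- $L_j$, the length of its life, and $a_j=\tau-e_{q_j}$, the part already elapsed;
- $F_j$, the weight of all its followers, and $f_j=w[q_j+1,t]$, the part already arrived.

Set $f_0=W_t$, so that $f_{j-1}=V_j+f_j$ and $f_n=0$. Conditioned on the identity of $S_j$, the ratio $a_j/L_j$ is uniform on $(0,1)$. Define
$$c_j=\frac{V_j+F_j/k}{L_j}\quad(1\le j\le n),\qquad g_j=f_j+\frac{F_{j+1}}k\quad(0\le j<n),$$
and $c_j=0$ for $j>n$. Each item follows at most $k$ components. Therefore
$$\mathbb E\sum_jc_j\le\frac{\mathrm{OPT}_k+W}{T}\le2\eta,\qquad\text{and}\qquad g_{j-1}=c_jL_j+f_j.\tag{4}$$

**The crossing rank.** Let $i\ge1$ be least such that $f_i\le\sigma_{i+1}$. Since $f_n=0$, we have $i\le n$. By minimality and (3), $f_j>\sigma_{j+1}>0$ for $0\le j<i$.

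**Lemma 4.2.** *We have $a_i\le\alpha_i$, and $\Pr[i\le b]\le3b\eta$.*

*Proof.* If $i=k$, then $q_i=t>p_i$. If $i<k$, then (3) gives $f_i<w[p_i+1,t]$, so again $q_i>p_i$. Hence $a_i\le\alpha_i$.

It follows that $V_i=f_{i-1}-f_i>\sigma_i-\sigma_{i+1}\ge\lambda_ia_i$. So if $i\le b$, some live component has $a_j<V_j/\lambda_b$. Such moments have total length at most $\mathrm{OPT}_k/\lambda_b$, and $\lambda_b\ge1/(3b)$. ∎

### 4.2 The cost of reaching the crossing rank

Let $\beta_j=\lambda_j\alpha_j/\sigma_j$. Call rank $j$ *crowded* if $\beta_j<1/2$, that is, if $\sigma_{j+1}>\sigma_j/2$. Let $\mathcal A$ be the event that at most half of the ranks $1,\dots,i$ are crowded.

**Lemma 4.3.** $\Pr[\text{not }\mathcal A]\le1/8+O(\eta\ell^2)$.

*Proof.* Lay the items $t,t-1,\dots,1$ along $[0,W_t]$ in this order, each occupying a length equal to its weight. Let $A(y)$ be the age of the item at position $y$.

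If $j$ is crowded and $y\le\sigma_j$, then $y/2<\sigma_{j+1}$, so $A(y/2)\le\alpha_j$ by (3). Also, every item of $S_l$ has age at least $a_l$. Thus
$$\sum_{j\text{ crowded}}\lambda_j=\sum_{j\text{ crowded}}\frac{\sigma_j-\sigma_{j+1}}{\alpha_j}\le\int_0^{\sigma_1}\frac{dy}{A(y/2)}\le2\sum_{l\le n}\frac{V_l}{a_l}.$$
If $\mathcal A$ fails, the left side is at least $i\lambda_i/2\ge1/(2\ell)$.

With probability at least $7/8$, all $l\le n$ satisfy $a_l\ge L_l/(8k)$. Integrating over each component's life shows that the sum of $V_l/a_l$, restricted to such $l$, has expectation at most $\eta\ln(8k)$. By Markov's inequality, this restricted sum reaches $1/(4\ell)$ with probability at most $4\ell\eta\ln(8k)$. ∎

Define
$$M_j=\frac{L_j\,\sigma_{j+1}}{g_j\,\alpha_j}\quad(1\le j<i),\qquad M_i=\frac{L_i}{\alpha_i}.$$
The next lemma says that these factors limit how far the optimum's spending rates $c_j$ can fall below the rates $\lambda_j$.

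**Lemma 4.4.** *On $\mathcal A$, $\ \sum_{j\le i}\log^+(2c_jM_j/\lambda_j)\ge i/5$.*

*Proof.* Let $z_j=g_{j-1}/\sigma_j$ for $j\le i$, and let $z_{i+1}=1$. Then $z_1>1$. By (4),
$$g_{j-1}\le c_jL_j+z_{j+1}\sigma_{j+1}\qquad(j\le i).$$
This uses $f_j\le g_j$ for $j<i$, and $f_i\le\sigma_{i+1}$ for $j=i$. Divide by $z_{j+1}\sigma_j$ and note that $M_j=L_j/(z_{j+1}\alpha_j)$. With $R_j=c_jM_j/\lambda_j$, we obtain
$$z_j/z_{j+1}\le1-\beta_j+\beta_jR_j.$$

The right side is always at most $\max(1,2R_j)$. If $\beta_j\ge1/2$, it is at most $\frac34\max(1,2R_j)$. Multiplying over $j\le i$ gives
$$1\le(3/4)^{i/2}\prod_{j\le i}\max(1,2R_j).$$
The lemma follows because $\frac12\log\frac43>\frac15$. ∎

### 4.3 Bursts force the input to be long

Let $u_j=F_j/L_j$ be the average rate at which the followers of $S_j$ arrive. For $1\le j<i$ define the *burst rate*
$$\mu_j=\max_{q_j<x\le t}\frac{w[x,t]}{\tau-e_x}.$$
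For these $j$ we have $0<g_j\le2F_j$. So there is an integer $\Delta_j\ge0$ with
$$2^{-\Delta_j}F_j<g_j\le2^{1-\Delta_j}F_j.$$
It measures how much the weight of $S_j$'s followers has yet to grow. Set $\Delta_i=0$.

**Lemma 4.5.** *If $1\le l<i$ and $l\le j<k$, then $\sigma_{j+1}/\alpha_j\le\mu_l$.*

*Proof.* If $p_j\ge q_l$, take $x=p_j+1$ in the definition of $\mu_l$ and use (3). Otherwise take $x=q_l+1$. Its age is at most $\alpha_j$, and $w[x,t]=f_l>\sigma_{l+1}\ge\sigma_{j+1}$. ∎

**Lemma 4.6.** *For every fixed rank $j$, integer $d\ge0$ and $\theta>0$,*
$$\Pr[j<i,\ \Delta_j=d,\ \mu_j>\theta u_j]\le\frac{2^{1-d}}\theta,\qquad\Pr[j<i,\ \Delta_j=d,\ u_{j+1}>\theta u_j]\le\frac{k\,2^{1-d}}\theta.$$

*Proof.* Condition on the identity of $S_j$. This fixes $F_j$, $L_j$ and $u_j$, and makes $\tau$ uniform on an interval of length $L_j$. Both events are empty unless $F_j>0$.

The first bound is a case of the one-sided Hardy–Littlewood maximal inequality [3], which we prove directly. Let $Y$ be the longest prefix of $S_j$'s followers with weight at most $2^{1-d}F_j$. Feed $Y$ to a queue in which item $x$ arrives at time $e_x$ and brings $w_x$ units of work. The server works at speed $\theta u_j$.

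In the first event, $f_j\le g_j\le2^{1-d}F_j$, so all followers that have arrived are in $Y$. Then $\mu_j>\theta u_j$ implies that the server is busy at $\tau$. Its total busy time is at most $w(Y)/(\theta u_j)\le2^{1-d}L_j/\theta$.

In the second event, $V_{j+1}+F_{j+1}\le kg_j\le k2^{1-d}F_j$. The items of $S_{j+1}$, together with its followers, form a prefix of $S_j$'s followers. So all followers of $S_{j+1}$ lie in the longest such prefix of weight at most $k2^{1-d}F_j$. The different components that occur as $S_{j+1}$ in this event have disjoint sets of followers, and each has $L_{j+1}<F_{j+1}/(\theta u_j)$. Their lives therefore have total length at most $k2^{1-d}L_j/\theta$. ∎

The first consequence is that $M_j$ is seldom much larger than $1+\Delta_j$.

**Lemma 4.7.** *Fix $j$ and $D\ge1$. Let $Z=M_j/(D\,2^{\Delta_j/D})$ if $j\le i$, and $Z=0$ otherwise. Then $\Pr[Z>y]\le5/y$ for all $y>0$. In particular, $\mathbb E[Z^{1/3}]=O(1)$.*

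*Proof.* If $j<i$, Lemma 4.5 gives $M_j\le\mu_jL_j/g_j\le2^{\Delta_j}\mu_j/u_j$. Apply Lemma 4.6 with $\theta=yD\,2^{d/D-d}$ and sum over $d$:
$$\Pr[j<i,\ Z>y]\le\frac2{yD}\sum_{d\ge0}2^{-d/D}\le\frac4y.$$
If $j=i$, then $Z\le L_j/a_j$ by Lemma 4.2. This exceeds $y$ with probability at most $1/y$. ∎

The second consequence bounds the $\Delta_j$. It is the only step that uses the length of the input.

**Lemma 4.8.** *There are an absolute constant $C\ge1$ and an event $\mathcal B$ of probability at least $7/8$ on which*
$$\sum_{l<i}(k-l)\Delta_l\le Ck\,(b^2+i\ell).$$

*Proof.* Let $y=224k$. Let $\mathcal B$ be the event that $\alpha_k\ge T/(16m)$, that $u_1\le y$, and that for all $1\le j<i$,
$$\mu_j\le y\,2^{-\Delta_j/2}u_j\qquad\text{and}\qquad u_{j+1}\le ky\,2^{-\Delta_j/2}u_j.$$

Since $\alpha_k=\tau-e_t$, the first condition fails with probability at most $1/16$. The rank-1 components with $u_1>y$ have lives of total length at most $W/y\le T/y$. So the second condition fails with probability at most $1/y$. By Lemma 4.6, for each $j$, each displayed inequality fails with probability at most $\sum_d2^{1-d/2}/y\le7/y$. The total failure probability is at most $1/16+14k/y=1/8$.

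Assume that $\mathcal B$ holds and $i\ge2$. For $l<i$, chaining the inequalities gives
$$\mu_l\le k^{-2}(ky)^i\,2^{-(\Delta_1+\dots+\Delta_l)/2}.$$
For $1\le j<k$, take $l=\min(j,i-1)$. By Lemma 4.5 and (2),
$$\frac{\sigma_j}{\sigma_{j+1}}\ge\frac{\lambda_j\alpha_j}{\sigma_{j+1}}\ge\frac1{k^2\mu_l}\ge(ky)^{-i}\,2^{(\Delta_1+\dots+\Delta_l)/2}.$$

Multiply over $j$. Each $\Delta_l$ appears $k-l$ times. Also $\sigma_1\le3T$ and $\sigma_k\ge T/(16mk^2)$. Therefore
$$\tfrac12\sum_{l<i}(k-l)\Delta_l\le\log(48mk^2)+ki\log(224k^2).$$
The lemma follows from $\log m\le kb^2$. ∎

### 4.4 Proof of Lemma 4.1

Fix an integer $r$ with $b\le r\le k$. Let $\mathcal E_r$ be the event that $\mathcal A$ and $\mathcal B$ hold and $r/2<i\le r$. Set
$$H=40C\Big(\frac{b^2}r+\ell\Big),\qquad D_j=\frac{Hk}{k+1-j}\quad(1\le j\le r).$$
Let $Z_j$ be the variable of Lemma 4.7 for rank $j$ with $D=D_j$.

For $j<k$ we have $k+1-j\le2(k-j)$. So on $\mathcal E_r$, Lemma 4.8 gives
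$$\sum_{j\le i}\frac{\Delta_j}{D_j}\le\frac{2C(b^2+i\ell)}H\le\frac i{10}.$$
Substitute $M_j=Z_jD_j2^{\Delta_j/D_j}$ into Lemma 4.4. Using $\lambda_j\ge\lambda_r$ and $\log^+z\le3z^{1/4}$, we find that on $\mathcal E_r$,
$$\frac r{20}\le\frac i{10}\le\sum_{j\le i}\log^+\frac{2c_jZ_jD_j}{\lambda_r}\le3\sum_{j\le r}\Big(\frac{2c_jZ_jD_j}{\lambda_r}\Big)^{1/4}.\tag{5}$$

We bound the unconditional expectation of the last sum. By Hölder's inequality and Lemma 4.7,
$$\mathbb E[(c_jZ_j)^{1/4}]\le(\mathbb Ec_j)^{1/4}\,\big(\mathbb E[Z_j^{1/3}]\big)^{3/4}=O\big((\mathbb Ec_j)^{1/4}\big).$$
The numbers $(k/(k+1-j))^{1/3}$ increase with $j$, and their average over $j\le k$ is at most $3/2$. Hence $\sum_{j\le r}D_j^{1/3}\le\frac32rH^{1/3}$. A second use of Hölder's inequality, with (4), gives
$$\sum_{j\le r}(D_j\,\mathbb Ec_j)^{1/4}\le(2\eta)^{1/4}\Big(\sum_{j\le r}D_j^{1/3}\Big)^{3/4}=O\big((\eta H)^{1/4}r^{3/4}\big).$$
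Now apply Markov's inequality to (5), and then use (2):
$$\Pr[\mathcal E_r]=O\Big(\Big(\frac{\eta H}{r\lambda_r}\Big)^{1/4}\Big)=O\Big((\eta b)^{1/4}(b/r)^{1/8}+(\eta\ell^2)^{1/4}\Big).$$

Let $r$ range over the distinct values of $\min(2^sb,k)$ for $s\ge1$. There are at most $\ell$ of them, and the intervals $(r/2,r]$ cover $(b,k]$. Summing,
$$\Pr[\mathcal A,\ \mathcal B,\ i>b]=O\big((\eta b)^{1/4}+(\eta\ell^6)^{1/4}\big).$$

Let $\xi=\eta(b+\ell^6)$. Lemmas 4.2, 4.3 and 4.8 bound the probability of all remaining outcomes, so
$$1\le\tfrac14+O(\xi)+O(\xi^{1/4}).$$
Thus $\xi=\Omega(1)$. This proves Lemma 4.1 and completes the proof of Theorem 2. ∎

## 5 Resource augmentation (Theorem 4(1))

Write $r_h=k-h+1$. With equal rates, Lemma 3.4 already gives the desired bound on the clock. The obstacle is the last term in Lemma 3.3, which can be too large for items that carry a large share of the weight. We send those items to Tiered.

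### 5.1 Splitting the input

For an integer $0\le s\le k/2$, define an algorithm $\mathsf A_s$ as follows. Call item $t$ *heavy* if $s\ge1$ and $w_t>2^{-\lfloor s/64\rfloor}W_t$. Give the heavy items to Tiered$(s)$. Give all other items to Ranked-Dual with $k-s$ components, each with rate $1/k$.

**Lemma 5.1.** *For every $h\le k$ with $r_h\ge2s$, algorithm $\mathsf A_s$ pays*
$$O\Big(\frac k{r_h}\,\mathrm{OPT}_h+\log\Big(\frac{2k}{s+1}\Big)\,\mathrm{OPT}_k\Big).$$

*Proof.* The heavy items satisfy the hypothesis of Lemma 3.2, so their cost is within the second term.

For the other items, Lemma 3.4 gives $(r_h-s)T/k\le\mathrm{OPT}_h$. Thus $T\le(2k/r_h)\mathrm{OPT}_h$. Each of these items with positive weight has $d_x\ge\lfloor s/64\rfloor+1\ge(s+1)/64$. By (1) and Lemma 3.1, their sum $\sum_xw_x\min(d_x,k)$ is within the second term. Now apply Lemma 3.3. ∎

If $h$ is known, the choice $s=\lfloor r_h/2\rfloor$ gives cost $O(k/r_h)\,\mathrm{OPT}_h$.

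### 5.2 One algorithm for all $h$

We choose $s$ by doubling. On the first $t$ items, let $Q_t$ be the value of $\mathrm{OPT}_k$, and let $B_t$ be the value of $\min_h(k/r_h)\mathrm{OPT}_h$. Both can be computed online, both are non-decreasing, and $W_t\le Q_t\le B_t$.

While $W_t=0$, keep a single component, at no cost. Give each later step the label $(i,j)=(\lceil\log B_t\rceil,\lfloor\log Q_t\rfloor)$, so $i\ge j$. An *epoch* is a maximal sequence of steps $t_0,\dots,t_1$ with the same label. Different epochs have different labels. In each epoch, run a fresh copy of $\mathsf A_s$, with $s=\lfloor k2^{j-i-1}\rfloor$, on the input
$$I'=(W_{t_0},w_{t_0+1},\dots,w_{t_1}).$$
The first item of $I'$ stands for all of the items $1,\dots,t_0$.

Take any newest-first $h$-component solution for a prefix of length at least $t_1$. Moving the items $1,\dots,t_0$ into its oldest component gives a solution for $I'$. That component is rebuilt only when all items are merged. Hence
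$$\mathrm{OPT}_h(I')\le W_{t_0}+(\text{the solution's cost in steps }t_0+1,\dots,t_1).\tag{6}$$
In particular $\mathrm{OPT}_k(I')\le2Q_{t_1}\le2^{j+2}$. So the second term of Lemma 5.1 is $O((i-j+2)2^j)=O(2^{(i+j)/2})$.

Let $h^*$ attain the minimum in $B_m$, and let $\kappa=k/r_{h^*}\ge1$. Fix a newest-first optimum with $h^*$ components for the whole input, and let $E$ be its cost during the epoch. We bound the first term of Lemma 5.1 in two cases.

- Suppose $2^i\ge\kappa2^j$. Then $r_{h^*}\ge2s$, so we may take $h=h^*$. By (6), the term is at most $\kappa2^{j+1}+\kappa E$.
- Suppose $2^i<\kappa2^j$. Take $h$ attaining the minimum in $B_{t_1}$. Then $(k/r_h)2^j\le B_{t_1}\le2^i$, so $r_h\ge2s$. By (6), the term is at most $2B_{t_1}\le2^{i+1}$.

In both cases the term is at most $2\min(2^i,\kappa2^j)+\kappa E$. The epoch therefore costs
$$O\big(\sqrt{2^i}\sqrt{\kappa2^j}+\kappa E\big).$$

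Every label satisfies $2^i<2B_m$ and $\kappa2^j\le B_m$. The sum of $\sqrt{2^i}\sqrt{\kappa2^j}$ over all such integer pairs is a product of two geometric series, and is $O(B_m)$. The terms $\kappa E$ sum to at most $\kappa\,\mathrm{OPT}_{h^*}=B_m$. So the total cost is $O(B_m)$, which is $O(k/r_h)\,\mathrm{OPT}_h$ for every $h$. ∎

## 6 Concluding remarks

For deterministic algorithms, ratio $\Omega(k)$ requires $2^{\Omega(k^3)}$ insertions, and it requires an optimum with at least $k-O(1)$ components. Our bounds are asymptotic. We have not tried to optimize the constants or the exponent 6 in Theorem 2.

### 6.1 Open problems

- What is $c(k,m)$ when $\log m$ lies between order $k$ and order $k^2\log k$? Theorem 2 applies there, but Theorem 1 does not.
- Our upper bounds assume fixed, additive weights. Do they extend to the decreasing-weights, LSM and general variants of [5]? The lower bounds carry over, since those variants contain the present problem.
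- Tiered is not newest-first. Ranked-Dual is, and by Lemma 5.1 with $s=0$ it has ratio $O(k/(k-h+1)+\log k)$ against $\mathrm{OPT}_h$. Can a newest-first algorithm avoid the term $\log k$?

## References

[1] J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms* 1(4), 1980.

[2] F. Chang et al. Bigtable: A distributed storage system for structured data. *ACM Transactions on Computer Systems* 26(2), 2008.

[3] G. H. Hardy and J. E. Littlewood. A maximal theorem with function-theoretic applications. *Acta Mathematica* 54, 1930.

[4] C. Luo and M. J. Carey. LSM-based storage techniques: A survey. *The VLDB Journal* 29, 2020. arXiv:1812.07527.

[5] C. Mathieu, R. Rajaraman, N. E. Young and A. Yousefi. Competitive data-structure dynamization. *ACM Transactions on Algorithms*, 2024. Conference version in SODA 2021. arXiv:2011.02615.

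[6] C. Mathieu, C. Staelin, N. E. Young and A. Yousefi. Bigtable merge compaction. arXiv:1407.3008, 2014.

[7] A. Meyerson. The parking permit problem. *FOCS*, 2005.

[8] P. O'Neil, E. Cheng, D. Gawlick and E. O'Neil. The log-structured merge-tree (LSM-tree). *Acta Informatica* 33(4), 1996.

[9] D. D. Sleator and R. E. Tarjan. Amortized efficiency of list update and paging rules. *Communications of the ACM* 28(2), 1985.

[10] S. Wang, Z. Lu and J. Chen. The price of order in the logarithmic method. arXiv:2608.06388, 2026.

[11] N. E. Young. The $k$-server dual and loose competitiveness for paging. *Algorithmica* 11(6), 1994.
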